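\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\oX}{\overline X}
\newcommand{\tO}{\widetilde{\mathrm O}^+}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title{Rational connectedness of orthogonal modular varieties
without reflective modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gritsenko and Hulek showed that a reflective modular form of large weight
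forces an orthogonal modular variety of dimension $n$ to be uniruled.
We allow the form to have further zeros. The variety is uniruled
if their Iitaka dimension is less than $n$. It is rationally connected if
this dimension is $0$ or, for a cusp form, less than $n/2$, and an example shows
that these two bounds cannot be relaxed. With no modular form at all, we prove
rational connectedness whenever the ramification divisor has degree larger than $2n$.
Hence the Eisenstein series criterion for uniruledness of Barros, Beri, Flapan
and Williams implies rational connectedness. We give applications to moduli of
K3 surfaces and of hyperk\"ahler manifolds.
\end{abstract}

\section{Modular forms and the ramification divisor}

Throughout, $L$ is an even lattice of signature $(2,n)$ with $n\ge 3$, and
$\cD$ is a connected component of
$$
\{[w]\in\PP(L\otimes\CC)\mid (w,w)=0,\ (w,\bar w)>0\}.
$$
We write $\mathrm O^+(L)$ for the stabiliser of $\cD$ in $\mathrm O(L)$, and $\tO(L)$
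for its subgroup acting trivially on $L^\vee/L$. We fix a subgroup
$\Gamma\subset \mathrm O^+(L)$ of finite index and put $X=\Gamma\backslash\cD$.
The class $\lambda$ of modular forms of weight $1$ is ample on the Baily--Borel
compactification $X^{\rm BB}$. Its pullbacks are also denoted by $\lambda$.

A vector $v\in L\otimes\QQ$ with $v^2<0$ gives a divisor $\cD_v=\cD\cap v^\perp$.
We call $\cD_v$ a {\it mirror} if $\Gamma$ contains $\sigma_v$ or $-\sigma_v$,
where $\sigma_v$ is the reflection in $v$. The sum $R$ of all mirrors, each taken
once, is the ramification divisor of $\cD\to X$, and the ramification index is $2$
(see \cite[Corollary 2.13]{GHS1}). We identify $\QQ$-divisors on $X$ with their
pullbacks to $\cD$. Thus $R$ is one half of the reduced branch divisor, and
$K_X=n\lambda-R$.

\begin{definition}
Let $P$ be an effective $\QQ$-divisor on $X$. Its {\bf degree} is
$\deg P=P.\lambda^{n-1}/\lambda^n$, computed on $X^{\rm BB}$. Its
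{\bf Iitaka dimension} $\kappa(P)$ is the transcendence degree of the algebra of
regular functions on $X\setminus\Supp P$.
\end{definition}

The divisor of a modular form of weight $k$ has degree $k$. Koecher's principle
gives $\kappa(0)=0$. A modular form is {\it reflective} if it vanishes only on mirrors.

\begin{theorem}[{\cite[Theorem 2.1]{GH}}]\label{thm-GH}
If there is a reflective modular form of weight $k$ for $\Gamma$ whose zeros have
multiplicity at most $m$, and $k>mn$, then $X$ is uniruled.
\end{theorem}

This has been refined in two ways. Maeda and Odaka \cite{MO} showed under the
same hypothesis that $X^{\rm BB}$ is rationally chain connected modulo the cusps
where the form does not vanish. They obtained rational connectedness for
cusp forms whose divisor is a multiple of $R$. Following an idea of Peterson \cite{Pe},
Barros, Beri, Flapan and Williams \cite{BBFW} and Barros \cite{Ba} observed that
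$K_X.\lambda^{n-1}<0$, that is $\deg R>n$, suffices for uniruledness.
They derived an explicit criterion in terms of an Eisenstein series.

In \S 2 we prove rational connectedness from modular forms which need not be
reflective, and from the degree of $R$ alone. In \S 3 we give applications and
show that the inequality $\deg R>n$ does not imply rational connectedness.

\section{Sufficient criteria for rational connectedness of orthogonal modular varieties}

We call a variety {\it rationally connected} if two general points of a smooth
projective model lie on a rational curve. Such a variety is uniruled. Both properties
pass to finite quotients, so the criteria below also apply to
every arithmetic group containing $\Gamma$.

\begin{theorem}\label{thm-A}
Let $F\ne0$ be a modular form for $\Gamma$ of weight $k$ with a character of finite
order. Let $m>0$ and write
$$
\Div F=\sum_{\text{mirrors}} m_v\cD_v+P,\qquad 0\le m_v\le m,\quad P\ge 0,
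$$
where $P$ may contain mirrors. Assume that $k>mn$.
\begin{itemize}
\item[\rm(i)] If $\kappa(P)<n$, then $X$ is uniruled.
\item[\rm(ii)] If $\kappa(P)<n/2$ and $F$ is a cusp form, then $X$ is rationally connected.
\item[\rm(iii)] If $\kappa(P)=0$, then $X$ is rationally connected.
\end{itemize}
\end{theorem}

The hypothesis of Theorem \ref{thm-GH} is the case $P=0$.

\begin{theorem}\label{thm-B}
If $\deg R>2n$, then $X$ is rationally connected. More precisely, suppose that $X$ is
not rationally connected, and let $r$ be the fibre dimension of its maximal
rationally connected fibration. Then either $2r<n$ and $\deg R\le n+2r$, or
$2r=n$ and $\deg R\le n+4$.
\end{theorem}

\noindent
{\bf 2.1 The maximal rationally connected fibration.}
\smallskip

Choose a neat normal subgroup $\Gamma_1\subset\Gamma$ of finite index and put
$X_1=\Gamma_1\backslash\cD$ and $G=\Gamma/\Gamma_1$. Let $V$ be a $G$-equivariant smooth
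projective toroidal compactification of $X_1$ with simple normal crossing boundary $D$
(see \cite{AMRT}). Every stratum of $D$ is rational, with the possible exception of
the divisors over the one-dimensional cusps. Such a divisor $E$ is fibred over a
modular curve with parameter $\tau$. Its general fibre $E_\tau$ is isogenous to
$(\CC/(\ZZ+\tau\ZZ))^{n-2}$.

On $\cD$ we have $\Omega^1=\cE\otimes\lambda$, where $\cE_{[w]}=w^\perp/\CC w$.
By \cite[\S 3]{Mu} we have $K_V+D=n\lambda$, and the quadratic form on $\cE$ gives a
non-degenerate $G$-equivariant form $q:S^2\Omega^1_V(\log D)\to\lambda^{2}$. It induces
isomorphisms
\begin{equation}\label{eq-star}
*:\Omega^p_V(\log D)\longrightarrow\Omega^{n-p}_V(\log D)\otimes\lambda^{2p-n}.
\end{equation}
Put $\oX=V/G$ and let $\overline D$ be its reduced boundary. The variety $\oX$ is
$\QQ$-factorial and $K_{\oX}+R+\overline D=n\lambda$. The pair $(\oX,R+\overline D)$ is
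log canonical (lc), and it is klt on $X$.

Let $\mu:W\to\oX$ be a resolution on which the maximal rationally connected fibration
is a morphism $f:W\to Z$ to a smooth projective variety. Put $p=\dim Z=n-r$.
By flattening we may assume that $\mu$ contracts every divisor whose image in $Z$
has codimension at least $2$. The variety $Z$ is not uniruled \cite{GrHS}, which is
equivalent to $K_Z$ being pseudo-effective \cite{BDPP}. A subvariety is
{\it horizontal} if it dominates $Z$.

The fibres of $\mu$ are rationally chain connected because $\oX$ is klt \cite{HM},
and no rational curve passes through a very general point of $Z$. So a very general
fibre of $f$ is a union of fibres of $\mu$. Hence $\oX\dashrightarrow Z$ and the
composite $g:V\dashrightarrow Z$ are proper morphisms over a dense open subset of $Z$.
Let $\cK$ be the pseudo-effective line bundle on $V$ which extends $g^*K_Z$.
Pulling back $p$-forms gives
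$$
0\ne\theta\in H^0(V,\Omega^p_V\otimes\cK^{-1}).
$$

We use weak positivity (\cite[Theorem 4.13]{Ca}, \cite[Theorem 1.1]{Fn}) in the
following form. It holds for any fibration $f$ of smooth projective varieties and any
birational morphism $\mu$ with the contraction property above.
\begin{itemize}
\item[(WP)] If $(W,\Delta)$ is lc, $K_W+\Delta$ is $\QQ$-effective on the general fibre
of $f$, and $A$ is an ample $\QQ$-divisor on $Z$, then
$\mu_*(K_{W/Z}+\Delta+f^*A)$ is $\QQ$-effective.
\end{itemize}

The first lemma is a variant of the vanishing of holomorphic $p$-forms for $0<p<n/2$
(see \cite[Chapter 9]{Ma}).

\begin{lemma}\label{lem-half}
If $p>0$, then $2p\ge n$.
\end{lemma}
\begin{proof}
By (\ref{eq-star}), $*\theta$ embeds $\cK\otimes\lambda^{n-2p}$ in
$\Omega_V^{n-p}(\log D)$. By the theorem of Bogomolov and Sommese
\cite[Corollary 6.9]{EV}, this line bundle has Iitaka dimension at most $n-p<n$.
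For $2p<n$ it would be big.
\end{proof}

\begin{lemma}\label{lem-cusp}
Let $p>0$ and let $E$ be a horizontal component of $D$. Then $E$ lies over a
one-dimensional cusp, and $d\tau$ belongs to the conormal sheaf
$\cN\subset\Omega^1_E$ of the fibres of $E\dashrightarrow Z$. In particular the general
$E_\tau$ is not horizontal.
\end{lemma}
\begin{proof}
The first claim holds because $E$ cannot be rational. The saturated sheaf $\cN$ has
pseudo-effective determinant, and so has its restriction to a very general $E_\tau$.
Suppose that $d\tau\notin\cN$. Then $\cN|_{E_\tau}$ injects into the trivial bundle
$\Omega^1_{E_\tau}$. The Pl\"ucker coordinates of this map are sections of
$(\det\cN|_{E_\tau})^{-1}$, so the non-zero ones vanish nowhere. Thus, outside codimension $2$,
$\cN|_{E_\tau}$ maps isomorphically onto a constant subbundle. Hence a non-zero
holomorphic $1$-form on $E_\tau$ lifts to a section of $\Omega^1_E|_{E_\tau}$.
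It then lies in the kernel of the derivative $H^{1,0}(E_\tau)\to H^{0,1}(E_\tau)$ of the
period map. But this derivative is an isomorphism.
\end{proof}

\begin{lemma}\label{lem-fix}
Let $\Sigma\subset V$ be a component of the fixed locus of $\gamma\in G$, and let
$\gamma$ act on $\lambda|_\Sigma$ by $\zeta$, where $\zeta^2\ne1$. Then
$\dim\Sigma\le n/2$. If equality holds, then $\zeta^2$ has order $2$ or $3$.
\end{lemma}
\begin{proof}
Let $x\in\Sigma$. The invariants of $\gamma$ in $\Omega^1_V(\log D)_x$ are isotropic
for $q$, so their dimension is at most $n/2$. As a $\gamma$-module, each of
$\Omega^1_V(\log D)_x$ and $\Omega^1_{V,x}$ is the sum of the cotangent space of the
stratum through $x$ and a space with one basis vector for each branch of $D$.
These vectors are permuted in the first case, and permuted up to scalars in the second.
Therefore $\dim\Sigma\le n/2$.

If equality holds, every cycle of branches carries an invariant normal vector,
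so $\Sigma\not\subset D$. We may then take $x\in X_1$ and lift $\gamma$ to an element of
$\Gamma$ fixing a point $[w]$ over $x$. On $\cE_{[w]}$ it has the eigenvalue
$\zeta^{-1}$, and hence also $\zeta$, with multiplicity $n/2$. So $\zeta^{\pm1}$ are its
only eigenvalues on $L\otimes\CC$, and $\zeta$ has degree $2$ over $\QQ$.
\end{proof}

\noindent
{\bf 2.2 Proof of Theorem \ref{thm-A}.}
\smallskip

Put $\varepsilon=k/m-n>0$. On $\oX$ write
$R+\overline D-\frac1m\Div F=\overline\Delta-\overline N$ with
$\overline\Delta,\overline N$ effective and without common components. Then
$\overline\Delta\le R+\overline D$, so $(\oX,\overline\Delta)$ is lc. The support of
$\overline N$ lies in $\Supp P\cup\overline D$, so $\kappa(\oX,\overline N)\le\kappa(P)$.
We may assume that $\mu$ is a log resolution of all these divisors. Write
$K_W+\Delta=\mu^*(K_{\oX}+\overline\Delta)+N_0$ with $\Delta,N_0$ effective and without
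common components, and put $N=\mu^*\overline N+N_0$. Since $N_0$ is exceptional,
\begin{equation}\label{eq-N}
K_W+\Delta+\varepsilon\lambda\sim_\QQ N,\qquad
\kappa(W,N)=\kappa(\oX,\overline N)\le\kappa(P).
\end{equation}

(i) If $X$ is not uniruled, then $K_W$ is pseudo-effective. So $N$ is big and $\kappa(P)=n$.

(ii) We follow the method of Zhang \cite{Z2} and Hacon--McKernan \cite{HM}, and show:
\begin{equation}\label{eq-klt}
\text{if no component of $\lfloor\Delta\rfloor$ is horizontal, then } p\le\kappa(P).
\end{equation}
Let $\Delta^h$ be the horizontal part of $\Delta$. As $\lambda$ is nef and big, we can
write $\varepsilon\lambda\sim_\QQ\Delta_1+2f^*A$ with $A$ ample, $\Delta_1\ge0$ and
$(W,\Delta^h+\Delta_1)$ klt. On the general fibre $K_W+\Delta^h+\Delta_1$ is equivalent to
$N$. We have
$$
\overline N\sim_\QQ\mu_*(K_{W/Z}+\Delta^h+\Delta_1+f^*A)+\mu_*(\Delta-\Delta^h)
+\mu_*f^*(K_Z+A).
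$$
The first term is $\QQ$-effective by (WP), the second is effective, and $K_Z+A$ is big.
So $\kappa(\oX,\overline N)\ge p$, which proves (\ref{eq-klt}).

If $F$ is a cusp form, the support of $R+\overline D-\overline\Delta$ contains the whole
boundary. Then $(\oX,\overline\Delta)$ is klt and $\lfloor\Delta\rfloor=0$. Hence
$p\le\kappa(P)<n/2$, and $p=0$ by Lemma \ref{lem-half}.

(iii) Suppose that $p>0$. By (\ref{eq-klt}) there is a horizontal component $E'$ of
$\lfloor\Delta\rfloor$. It is an lc place of $(\oX,R+\overline D)$, so it is dominated by
an lc place $E$ of $(V,D)$. Such a place is birational to the product of a stratum of $D$
and a projective space. Since $E$ is not rational, it is a component of $D$ over a
one-dimensional cusp. So $E'$ is the strict transform of a component of
$\overline\Delta$, and $E'\not\subset\Supp N$.

We claim that the numerical dimension $\kappa_\sigma(N)$ is $0$. The pair
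$(\oX,R+\overline D)$ is lc, its log canonical class is trivial over $X^{\rm BB}$, and
$\overline\Delta\le R+\overline D$. In this situation $(\oX,\overline\Delta)$ has a log
canonical model $(X^c,\Delta^c)$ over $X^{\rm BB}$ by \cite[Theorem 1.1]{Bi}.
For large $t$ the divisor $A^c=K_{X^c}+\Delta^c+t\lambda$ is ample, and
$$
K_{X^c}+\Delta^c+\varepsilon\lambda
=\tfrac{t-\varepsilon}{t}\bigl(K_{X^c}+\Delta^c+\tfrac{\varepsilon}{t-\varepsilon}A^c\bigr).
$$
A pseudo-effective sum of an lc log canonical divisor and an ample divisor has a good
minimal model \cite[Theorem 1.5]{HH}. So its Iitaka and numerical dimensions agree.
Neither changes on passing from $X^c$ to $W$, and the claim follows from (\ref{eq-N}).

Let $H$ be $1/l$ times a general member of the free system $|l\varepsilon\lambda|$, with $l$
large and divisible. The pair $(W,\Delta+H)$ is dlt of numerical dimension $0$, so by
\cite{Go} a minimal model program for it terminates. All steps are $N$-negative, hence
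isomorphisms outside $\Supp N$, and on the minimal model the transform of $N$ is zero.
Adjunction to the transform $\widehat E$ of $E'$ gives an lc pair
$(\widehat E,\widehat\Delta)$ with $K_{\widehat E}+\widehat\Delta\sim_\QQ0$. The boundary
$\widehat\Delta$ contains the transform of $H\cap E'$. Since $\lambda|_E$ is the pullback
of an ample class on the modular curve, $H\cap E'$ is a non-empty union of images of
general fibres $E_\tau$. By Lemma \ref{lem-cusp} the non-horizontal part
$\widehat\Delta^v$ of $\widehat\Delta$ is non-zero.

This is impossible, by an argument of \cite{Z1}. Let $\mu_1:W_1\to\widehat E$ be a log
resolution and $f_1:W_1\to Z_1$ a model of the Stein factorisation of
$\widehat E\dashrightarrow Z$, chosen so that (WP) applies. Then $K_{Z_1}$ is
pseudo-effective. Apply (WP) to the horizontal positive part of the crepant pullback
of $\widehat\Delta$, and let $A$ tend to $0$. We find that
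$-\mu_{1*}f_1^*K_{Z_1}-\widehat\Delta^v$ has non-negative degree with respect to an ample
class. Hence $\widehat\Delta^v=0$, a contradiction. \qed
\medskip

\noindent
{\bf 2.3 Proof of Theorem \ref{thm-B} for $2r<n$.}
\smallskip

Let $p>0$. By Lemma \ref{lem-half} we have $2r\le n$. The two inequalities in the theorem
imply $\deg R\le2n$, because $n\ge4$ if $n$ is even. Here we assume $2r<n$ and put
$M=2\lambda$. Since $K_W.\lambda^{n-1}=(n-\deg R)\lambda^n$ and $K_Z$ is
pseudo-effective, it suffices to prove that
\begin{equation}\label{eq-rel}
(K_{W/Z}+rM).M^{n-1}\ge0.
\end{equation}
This is clear for $r=0$, so let $r>0$.

A general fibre of $g$ meets only those components of fixed loci which are horizontal,
and these have dimension at least $p>n/2$. By Lemma \ref{lem-fix} the stabilisers of its
points act trivially on $\lambda^2$. So $M$ is a nef and big line bundle on a very general
fibre $W_z$ of $f$. If $H^0(K_{W_z}+tM)\ne0$ for some $t\in\{1,\dots,r\}$, then
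(\ref{eq-rel}) follows from (WP) with a general $\Delta\sim_\QQ rM$. Otherwise, by
\cite[Theorem 2.2]{Fu}, $M|_{W_z}$ is the pullback of $\cO(1)$ under a birational
morphism $W_z\to\PP^r$. We assume this from now on.

Let $\cV$ be the main component of $W\times_ZW$, and let $M_1,M_2$ be the two pullbacks
of $M$. The numbers $a_i=M_1^{r+i}.M_2^{n-i}$ satisfy $a_0=a_p=M^n$. The
Khovanskii--Teissier inequality $a_1^p\ge a_0^{p-1}a_p$ (see \cite[\S 1.6]{La}) gives
$a_1\ge M^n$. Let $C\subset W$ be the intersection of $n-1$ general members of a free
multiple of $M$, and let $\pi:\cV_C\to C$ be its preimage under the second projection.
Then
\begin{equation}\label{eq-KT}
M_1^{r+1}.\cV_C\ge M.C.
\end{equation}

The foliation $\cF\subset T_W$ defined by $f$ is regular along $C$, and
$K_{W/Z}-K_\cF$ is effective. As in \cite{BM}, the germs of the leaves through the
points of $C$ form a smooth analytic germ in $\cV_C$ of dimension $r+1$. It contains the
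diagonal copy of $C$ with normal bundle $\cF|_C$. For divisible $j$ we filter the vector
bundle $\cH_j=\pi_*\cO(jM_1)$ by the order of vanishing along $C$ on this germ.
The $i$-th graded piece is a subsheaf of $S^i\cF^\vee\otimes\cO(jM)|_C$. The general
fibre of $\cH_j$ is $H^0(\PP^r,\cO(j))$, filtered at a general point. So this subsheaf has
full rank for $i\le j$ and is zero for $i>j$. Adding degrees gives
$$
\deg\cH_j\le j\binom{j+r}{r}M.C+\binom{j+r}{r+1}K_\cF.C.
$$
As $M_1$ is nef, $h^1(C,\cH_j)\le h^1(\cV_C,jM_1)=O(j^r)$, and Riemann--Roch gives
$\deg\cH_j=(M_1^{r+1}.\cV_C)\,j^{r+1}/(r+1)!+O(j^r)$. Therefore
$$
M_1^{r+1}.\cV_C\le(r+1)M.C+K_\cF.C.
$$
With (\ref{eq-KT}) this yields $(K_\cF+rM).C\ge0$, and (\ref{eq-rel}) follows. \qed
\medskip

\noindent
{\bf 2.4 Proof of Theorem \ref{thm-B} for $2r=n$.}
\smallskip

Let $Y\subset V$ be a general fibre of $g$. It is smooth and projective, $G$ permutes its
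components transitively, and $K_Y=(n\lambda-D)|_Y$. We regard $R$ as a reduced divisor on
$V$. Since $\lambda^r.Y>0$, the theorem follows from
\begin{equation}\label{eq-mid}
2\deg R\cdot(\lambda^r.Y)\ \le\ R.\lambda^{r-1}.Y\ \le\ (2n+8)\,\lambda^r.Y.
\end{equation}

We begin with the upper bound. For $t\ge1$ the number
$h(t)=\dim H^0(Y,K_Y+2t\lambda)^G$ is given by the holomorphic Lefschetz formula, since
the higher cohomology vanishes by the Kawamata--Viehweg theorem. By Lemma \ref{lem-fix}, a
fixed component in $Y$ either contributes a polynomial in $t$ of degree at most $r$, or is
a point and contributes a multiple of $\xi^t$ with $\xi$ of order $2$ or $3$. So $h$
satisfies a linear recurrence of order $r+4$. It is not identically zero, because
$\lambda|_Y$ is big. Hence there is a non-zero invariant section for some $t\le r+4$.
A reflection acts along its mirror by $-1$ on $K_Y$ and trivially on $\lambda^2$, so this
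section vanishes on $R\cap Y$. Thus $R.\lambda^{r-1}.Y\le(n+2t)\lambda^r.Y$, as required.

For the lower bound we use the form $\eta=*\theta$, which is a section of
$\Omega^p_V(\log D)\otimes\cK^{-1}$ because $2p=n$.
\smallskip

{\it Step 1: two closed currents.} The form $\eta$ has no pole along any component $E$ of $D$.
Indeed, if $E$ is not horizontal, then $\theta$ vanishes along $E$ as a logarithmic form,
and so does $\eta$. If $E$ is horizontal, then at its general point $\theta$ spans
$\bigwedge^p\cN$ and $\eta$ spans $\bigwedge^p\cN^\perp$, the complement being taken for $q$.
In tube domain coordinates one sees that $(d\tau)^\perp=\Omega^1_E$. So
$\cN^\perp\subset\Omega^1_E$ by Lemma \ref{lem-cusp}, and $\eta$ has no residue.

Choose a singular metric of semipositive curvature on $K_Z$, and let $e^{-\varphi}$ be its
pullback to $\cK$. Demailly \cite[proof of the Main Theorem]{De} shows that every
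$\alpha\in H^0(V,\Omega^p_V\otimes\cK^{-1})$ satisfies
$\partial\alpha+\partial\varphi\wedge\alpha=0$. So the positive currents
$$
T_\theta=i^{p^2}e^\varphi\theta\wedge\bar\theta,\qquad
T_\eta=i^{p^2}e^\varphi\eta\wedge\bar\eta
$$
are closed. Their coefficients are locally bounded.

Let $\omega=-dd^c\log(w,\bar w)$ be the invariant K\"ahler form representing $\lambda$ on $X_1$.
We scale $*$ to be an isometry. The function $\rho=e^\varphi|\theta|^2$ on $X_1$ is upper
semicontinuous. Put $\Psi=c\,(T_\theta+T_\eta)\wedge\omega^{r-1}$, with the constant $c>0$
chosen so that $\omega\wedge\Psi=\rho\,\omega^n$.
The space $\cE_{[w]}\cong\langle w,\bar w\rangle^\perp$ has a real structure. Call a
$(1,0)$-covector $\xi$ {\it real} if it is a complex multiple of a real vector. Completing it
to a real orthogonal basis shows that
$|\xi\wedge\theta|^2+|\xi\wedge\eta|^2=|\xi|^2|\theta|^2$. Hence
\begin{equation}\label{eq-real}
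i\xi\wedge\bar\xi\wedge\Psi=\rho\; i\xi\wedge\bar\xi\wedge\omega^{n-1}
\qquad\text{for real }\xi.
\end{equation}

{\it Step 2: the mean of $\rho$ on a mirror is at least its mean on $X_1$.}
Let $\cD_v$ be a mirror, $\Gamma_v$ the stabiliser of $v$ in $\Gamma_1$, and $\rho_v$ the
mean of $\rho$ on $\Gamma_v\backslash\cD_v$. On $\Gamma_v\backslash\cD$ consider
$u=|(w,v)|^2/(w,\bar w)$. For $u>0$ we have $dd^c\log u=\omega$. Moreover $\partial\log u$ is
given by $v'/(w,v)$, where $v'$ is the projection of $v$ to $\langle w,\bar w\rangle^\perp$.
So $\partial u$ is real, and $|d\sqrt u|$ has a positive lower bound since
$|v'^2|\ge|v^2|$.

The level sets $\{u=t\}$ are quotients of orbits of the real stabiliser of $v$.
On them $d^c\log u\wedge\omega^{n-1}$ is an invariant volume form of finite mass
$\Phi(t)$, and $d\Phi=u_*\omega^n$. Put $J=d^c\log u\wedge\Psi$. Then
$dJ=\rho\,\omega^n$ for $u>0$. By (\ref{eq-real}), $J$ restricts on each level set to
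$\rho$ times the volume form.

Let $\delta$ be the distance from a fixed point of $\Gamma_v\backslash\cD$. As $\Psi$ is
positive with trace proportional to $\rho$, (\ref{eq-real}) gives a constant $a$ with
$|d\delta\wedge J|\le a\,d\sqrt u\wedge J$. Let $\chi=\psi(\delta+a\sqrt u)$, where
$\psi:[0,\infty)\to[0,1]$ is smooth, non-increasing and compactly supported. Then
$d\chi\wedge J\le0$. Let $y(t)$ be the mean of $\chi\rho$ on $\{u=t\}$. Stokes' theorem gives
$(y\Phi)'\le y\Phi'$ as distributions, that is $y'\le0$. By upper semicontinuity
$\limsup_{t\to0}y(t)\le\rho_v$. So $y\le\rho_v$ almost everywhere. Letting $\chi$ increase
to $1$, we find that the mean of $\rho$ on every tube $\{u<t\}$ is at most $\rho_v$.

Let $\nu_t(x)$ be the number of preimages of $x\in X_1$ in this tube. It counts the points
of $\Gamma_1v$ in a ball for the positive definite majorant attached to $x$. By the
counting theorem for affine symmetric spaces \cite[Theorem 1.4]{EM}, for every $x$
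$$
\nu_t(x)\sim\int_{u<t}\omega^n\Big/\int_{X_1}\omega^n\qquad(t\to\infty).
$$
Since $\int_{u<t}\rho\,\omega^n=\int_{X_1}\nu_t\,\rho\,\omega^n$, Fatou's lemma proves the claim.
\smallskip

{\it Step 3: conclusion.} The conormal direction of a mirror is real. So
(\ref{eq-real}) and Step 2, summed over the components of $R$ in $X_1$, give
$$
\int_R\Psi=\int_R\rho\,\omega^{n-1}\ \ge\ \deg R\int_{X_1}\rho\,\omega^n
=2c\,\deg R\int_{X_1}T_\theta\wedge\omega^r.
$$
Here and below, integrals of powers of $\omega$ compute intersection numbers of $\lambda$
by \cite{Mu}. The form $\theta$ comes from $Z$, so it is invariant under the reflections and
has no conormal component along $R$. Therefore $\eta$ restricts to zero on $R$, and
$\int_R\Psi=c\int_RT_\theta\wedge\omega^{r-1}$. Finally, $T_\theta$ is the pullback of a
non-zero bounded volume form on $Z$. Fubini's theorem now gives the lower bound in
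(\ref{eq-mid}). \qed

\section{New examples of rationally connected moduli spaces}

{\bf 3.1 Lattices of small discriminant and lattice polarised K3 surfaces.}
\smallskip

Suppose that $L$ contains a hyperbolic plane $U$, and let $\Gamma=\tO(L)$. Then $R$ contains
the reduced union $R_{-2}(L)$ of the divisors $\cD_v$ with $v\in L$, $v^2=-2$. Let $c(L)$ be the
coefficient of index $(1,0)$ of the Eisenstein series of weight $n/2+1$ attached to $L$,
normalised to have constant term $1$. By \cite{Ku} and \cite{BK},
\begin{equation}\label{eq-eis}
\deg R_{-2}(L)=\frac{|c(L)|}2=\frac{C_n}{\sqrt{|\det L|}}\prod_\ell\delta_\ell,
\qquad C_n=\frac{(2\pi)^{n/2+1}}{2\,(n/2)!},
\end{equation}
where $\delta_\ell$ is the $\ell$-adic density of solutions of $v^2/2=-1$. The factor $1/2$ arises
because $\cD_v=\cD_{-v}$. For example $c(II_{2,10})=-504$, and $R_{-2}(II_{2,10})$ is the
divisor of a form of weight $252$.

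Suppose that every $L\otimes\ZZ_\ell$ splits off $h\ge2$ hyperbolic planes. Counting the solutions of
$x_1y_1+\dots+x_hy_h=\text{const}$ with $x$ primitive gives $\delta_\ell\ge1-\ell^{-h}$. So
\begin{equation}\label{eq-low}
\deg R_{-2}(L)\ge\frac{C_n}{\zeta(h)\sqrt{|\det L|}}.
\end{equation}

\begin{theorem}
If $L$ contains $U$ and $|c(L)|>4n$, then $\tO(L)\backslash\cD$ is rationally connected.
This applies whenever $L$ contains $2U$ and $|\det L|\le d_n$, where
$$
\setlength{\arraycolsep}{3.5pt}
\begin{array}{c|cccccccccccccccc}
n&3&4&5&6&7&8&9&10&11&12&13&14&15&16&17&18\\ \hline
d_n&14&22&32&43&53&60&62&60&54&46&36&27&19&12&8&4
\end{array}
$$
\end{theorem}
\begin{proof}
Combine Theorem \ref{thm-B} with (\ref{eq-eis}), and with (\ref{eq-low}) for $h=2$.
\end{proof}

The inequality $|c(L)|>4n$ is exactly the hypothesis of the uniruledness criterion in
\cite[Proposition 1.2]{BBFW} and \cite[\S 3]{Ba}. (By (\ref{eq-eis}), $|c(L)|>2n$ is
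enough for uniruledness alone.) So every variety shown to be uniruled by that criterion is
rationally connected. For instance, consider the $118$ moduli spaces of K3 surfaces of Picard
number at least $3$ with finite automorphism group. By \cite[\S 4]{Ba}, $106$ of them are
unirational or satisfy the inequality. These $106$ spaces are therefore rationally connected.
\medskip

\noindent
{\bf 3.2 Two moduli spaces of hyperk\"ahler manifolds.}

\begin{theorem}\label{thm-HK}
The moduli space of polarised manifolds of $\mathrm{K3}^{[2]}$ type of degree $14$ and
divisibility $2$ is rationally connected. So is the moduli space of polarised manifolds of
$\mathrm{OG}10$ type of degree $2$.
\end{theorem}
\begin{proof}
By the Torelli theorem and the description of the monodromy groups \cite{Mar}, \cite{On}, these
spaces are birational to finite quotients of $\tO(L)\backslash\cD$. Here
$L=2U\oplus2E_8(-1)\oplus S(-1)$, with
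$S=\left(\begin{smallmatrix}2&1\\1&4\end{smallmatrix}\right)$ and $S=A_2\oplus A_1$ respectively.
The orthogonal complement $K$ of $S$ in $E_8$ is $A_6$, respectively $A_5$. This gives an
embedding $L\subset II_{2,26}$.

The quasi pullback $F$ of the Borcherds form $\Phi_{12}$ is a modular form for $\tO(L)$
(see \cite[\S 8]{GHS2}). Its weight $k$ is $12$ plus the number of positive roots of $K$.
We have $\Div F=R_{-2}(L)+P$, where each component of $P$ is $\cD_v$ for some $v\in L^\vee$ with
$-v^2=2-x^2$ and $0\ne x\in K^\vee$. The lattice $L_v=v^\perp\cap L$ satisfies
$|\det L_v|\le|v^2|\det K$. The data are as follows.
$$
\begin{array}{c|cccccc}
K&n&k&\min K^\vee&|\det L_v|&C_{n-1}&\deg R_{-2}(L_v)\\ \hline
A_6&20&33&6/7&\le8&>106&>37\\
A_5&21&27&5/6&\le7&>83&>31
\end{array}
$$
The last column comes from (\ref{eq-low}) with $h=8$. This applies because $L_v$ has rank at
least $21$ and its discriminant group has at most three generators.

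The normal bundle of $\cD_v$ is $\lambda^{-1}$, and $\cD_v$ occurs at most once in $R_{-2}(L)$.
So the restriction of $P\sim_\QQ k\lambda-R_{-2}(L)$ to any component $\cD_v$ of $P$ has degree at most
$$
k+1-\deg R_{-2}(L_v)<0.
$$
Suppose that $\phi$ is a non-constant regular function on $X\setminus\Supp P$. It has a pole by
Koecher's principle. Let $t>0$ be minimal with $\Div\phi+tP\ge0$. Some component $\cD_v$ of $P$
does not occur in this divisor, so $P$ has non-negative degree on it. This contradiction shows
that $\kappa(P)=0$. Since $k>n$, Theorem \ref{thm-A} applies with $m=1$.
\end{proof}

\noindent
{\bf Remark.} For $K=S=A_4$ the same computation gives $\kappa(P)=0$ with $k=n=22$. Here $F$ is a cusp
form of weight $n$ and character $\det$, so it defines a canonical form on a smooth projective
model. Thus $k>mn$ cannot be replaced by $k\ge mn$ in any part of Theorem \ref{thm-A}.
\medskip

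\noindent
{\bf 3.3 A uniruled modular variety which is not rationally connected.}

\begin{theorem}\label{thm-ex}
There is an orthogonal modular variety $X$ of dimension $n=4$ which is birational to the
product of $\PP^2$ and a K3 surface, and has the following properties.
\begin{itemize}
\item[\rm(a)] $\deg R=5$, so $K_X.\lambda^3<0$.
\item[\rm(b)] There is a cusp form with $k>mn$ and $\kappa(P)=n/2$.
\item[\rm(c)] There is a modular form with $k>mn$ and $\kappa(P)=1$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $Q=(\PP^2)^6/\!/\mathrm{SL}_3$ be the moduli space of six ordered lines in the plane.
By \cite{MSY} (see also \cite{YZ}), the periods of the associated double planes identify $Q$ with the
Baily--Borel compactification of $\Gamma_0\backslash\cD$. Here $L=2U(2)\oplus2A_1(-1)$ and
$\Gamma_0\subset\mathrm O^+(L)$ has finite index. The branch divisor consists of the twenty divisors
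$[abc]=0$, where $[abc]$ is the determinant of three of the lines.

Let $H_1,\dots,H_6$ be the hyperplane classes. Then $K_Q=-3\sum H_a$ and the branch divisor has
class $10\sum H_a$, so $2\lambda=\sum H_a$. For $\{a,b,c,d,e\}=\{1,\dots,5\}$ the product
$f_{ab}=[ab6][cde]$ is therefore a modular form of weight $2$ with a character of finite order.
Its zeros on $\cD$ are double. By symmetry the reduced preimage of each of the twenty divisors
has degree $1/2$.

Forgetting the sixth line maps $Q$ rationally to the quintic del Pezzo surface
$T=(\PP^2)^5/\!/\mathrm{SL}_3$, and $Q$ is birational to $T\times\PP^2$. The ten lines of $T$ are
the curves $l_{ab}=\{[cde]=0\}$. Their sum is a nodal member of $|-2K_T|$, so the double cover
$\widetilde T$ branched along it is a nodal K3 surface. It is obtained by adjoining the square root of
$$
\phi=\prod_{c<d<e\le5}[cde]\Big/\bigl([123][234][345][451][512]\bigr)^2.
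$$
On $\cD$ the divisor of $\phi$ is even, so $\sqrt\phi$ is a meromorphic function there. Let
$\Gamma\subset\Gamma_0$ be its stabiliser. Then $X$ is birational to $\widetilde T\times\PP^2$.
The mirrors of $\Gamma$ are those over the ten divisors $[ab6]=0$. This proves (a).

For a set $I$ of pairs put $F_I=\prod_{ab\in I}f_{ab}$. Then $k=2|I|$, we take $m=2$, and $P$ lies
over $l_I=\sum_{ab\in I}l_{ab}$. A regular function on $X\setminus\Supp P$ is regular outside a
finite set on a general fibre $\PP^2$. It is therefore a function on $\widetilde T$ with poles
only over $l_I$, and conversely. Hence $\kappa(P)=\kappa(T,l_I)$.

If $I$ consists of all ten pairs, then $k=20$ and $\kappa(P)=2$. This $F_I$ is a cusp form, because six
lines in general position give an interior point. If $I$ consists of the six pairs in
$\{1,2,3,4\}$, then $k=12$ and $l_I$ is the union of the three singular fibres of a conic bundle,
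so $\kappa(P)=1$. In both cases $k>8=mn$.
\end{proof}

\noindent
{\bf Remark 1.} By (b) and (c), the bounds on $\kappa(P)$ in Theorem \ref{thm-A} (ii) and (iii)
cannot be relaxed in general. By (a), the bound $2n$ in Theorem \ref{thm-B} cannot be replaced by $n$.
We have not determined the best bound there. For $n=4$ it lies between $5$ and $8$.
\smallskip

\noindent
{\bf Remark 2.} Theorem \ref{thm-A} (i) is not a consequence of the criterion $\deg R>n$.
The stabiliser of $\sqrt{f_{15}f_{25}/f_{35}f_{45}}$ in the group $\Gamma$ above has
$\deg R=3<n$, yet the form in (c) still satisfies the hypotheses of (i).

\end{document}
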